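# Reconstructing a local ring from the Hilbert schemes of its finite length subschemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Torelli theorem for punctual Hilbert schemes. A complete local algebra whose associated primes all have dimension at least two is determined by the reduced Hilbert schemes of its finite length subschemes, considered as abstract varieties. For an isolated hypersurface singularity one Hilbert scheme, of explicitly given length, suffices. For Cohen–Macaulay algebras in characteristic zero, every isomorphism of the Hilbert schemes is induced, to high order, by an isomorphism of algebras. In positive characteristic the theorem fails for curves.

## Introduction

We shall be concerned with the projective variety $H_n(R)$ of ideals of colength $n$ in a local algebra $R$ over an algebraically closed field $k$. At smooth points these varieties have been studied since the work of Briançon and Iarrobino (see e.g. [B], [I], and the survey [J]). At singular points much of the interest has been in their numerical invariants (see e.g. [BRV], [Gy], [OS]). Such invariants can forget a great deal about $R$. For plane curves, for example, the Euler numbers depend only on the link of the singularity [M].

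Laksov and Skjelnes [LS] showed that the Hilbert scheme of the local ring of the line has dimension $n$, although it has a single rational point, and they stressed that information is lost when only the rational points are retained. The aim of the present work is to determine how much is lost for other local rings. We shall see that from dimension two on the varieties of rational points determine the complete local ring.

Theorem (5.2), our main result, is the following. Let $R$ be a complete local algebra whose associated primes all have dimension at least two, for instance a domain of dimension at least two. Let $R'$ be an arbitrary complete local algebra. *If $H_n(R)$ and $H_n(R')$ are isomorphic varieties for infinitely many $n$, then $R$ and $R'$ are isomorphic.* The isomorphisms are not assumed to respect an embedding, a universal family, or the inclusions between ideals.

Theorem (5.3) makes the result effective. Among Cohen–Macaulay algebras of dimension $d\geq 2$ and multiplicity at most $e$, the variety $H_n(R)$ determines $R/\mathfrak m^j$ as soon as $n\geq 40ej^d$. Thus an isolated hypersurface singularity of dimension at least two is determined by a single Hilbert scheme, just as it is determined by its Tjurina algebra by the theorem of Mather and Yau [MY].

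Theorem (6.3) identifies the isomorphisms themselves, to high order, in characteristic zero. It gives information even at smooth points. Automorphisms of Hilbert schemes of smooth projective surfaces were studied in [BOR], but we know of no earlier reconstruction theorem for the punctual schemes.

In Section 2 we show that $H_n(R)$ has Picard number one, so that isomorphisms preserve lines. The use of lines goes back to Chow's work on Grassmannians [C]. The main new tool is the construction of Section 3. It recovers the entire lattice of submodules of a suitable subquotient of $R$ from the ideals of one single colength. In Section 4 the multiplication is read off from this lattice by the classical method of projective geometry. We then prove the main results in Sections 5 and 6.

## 1. Notation and the lines of the Hilbert scheme

**1.1. Notation.** All rings are commutative and noetherian. Given a local ring $R$ we denote its maximal ideal by $\mathfrak m$. We write $\ell(M)$ for the length of a module $M$, and $\mu(M)$ for its minimal number of generators. The *dimension* of a prime $\mathfrak p$ is $\dim R/\mathfrak p$.

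Two submodules $A$ and $B$ of a module are *adjacent* if $A\cap B$ is a maximal submodule of both. For ideals $I$ and $J$ of the same finite colength we write
$$\delta(I,J)=\ell(I/I\cap J).$$

We fix an algebraically closed field $k$. A *local algebra* is a complete local $k$-algebra with residue field $k$. The ideals of colength $n$ in a local algebra $R$ form a closed subset of the Grassmannian of subspaces of codimension $n$ in $R/\mathfrak m^N$, for any $N\geq n$. We denote this subset, with its reduced structure, by $H_n(R)$. It may be reducible. Degrees and lines refer to the Plücker embedding.

**1.2. Lemma.** *Let $A$ and $B$ be submodules of a module with $\ell(A/A\cap B)=\ell(B/A\cap B)=r<\infty$. Then the shortest chain of successively adjacent submodules from $A$ to $B$ has $r$ steps.*

*Proof.* We have $(A+B)/(A\cap B)=P\oplus Q$ with $P=A/A\cap B$ and $Q=B/A\cap B$. Choose composition series $P_i$ and $Q_i$, indexed by length. The inverse images of the modules $P_{r-i}\oplus Q_i$ form a chain with $r$ steps. No chain is shorter, since $\ell(A/A\cap C)$ increases by at most one when $C$ is replaced by an adjacent module. ∎

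**1.3. Stars, tops and lines.** Let $R$ be a local algebra. For an ideal $J$ of colength $n-1$, the *star* $S(J)\subseteq H_n(R)$ consists of the ideals contained in $J$. For an ideal $K$ of colength $n+1$, the *top* $T(K)\subseteq H_n(R)$ consists of the ideals containing $K$. Both are linearly embedded projective spaces. The first parameterizes the hyperplanes of $J/\mathfrak mJ$, and the second the one-dimensional subspaces of the socle of $R/K$.

A line of a Grassmannian is the pencil of subspaces between two subspaces $K\subset J$ with $\dim J/K=2$. If it contains two ideals $I_1$ and $I_2$, then $J=I_1+I_2$ and $K=I_1\cap I_2$ are ideals, and $\mathfrak mJ\subseteq K$. Hence the whole line lies in $H_n(R)$.

Consequently two ideals are adjacent if and only if they are joined by a line of $H_n(R)$, and each line lies in exactly one star. From Lemma (1.2) we recover Fogarty's result [F] that $H_n(R)$ is connected.

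## 2. Isomorphisms preserve the lines

In this section $R$ is a local algebra of dimension at least two. By Krull's theorem $\mu(J)\geq 2$ for every proper ideal $J$ of finite colength. Cohomology means étale cohomology with coefficients in $\mathbf Q_l$, for a prime $l$ that is invertible in $k$. We ignore Tate twists.

**2.1. Lemma.** *A class in $H^2(H_n(R))$ that vanishes on every line is zero.*

*Proof.* Let $f\colon X\to Y$ be a morphism of projective varieties whose reduced fibers over closed points are non-empty projective spaces. By proper base change $f_*\mathbf Q_l=\mathbf Q_l$ and $R^1f_*\mathbf Q_l=0$. The Leray spectral sequence then shows that $f^*$ identifies $H^2(Y)$ with the classes in $H^2(X)$ that vanish on the fibers.

We use induction on $n$, the variety $H_1(R)$ being a point. Let $X\subseteq H_{n-1}(R)\times H_n(R)$ be the variety of pairs $(J,I)$ with $I\subset J$, and let $p$ and $q$ be its two projections. The fibers of $p$ are stars and those of $q$ are tops, so the preceding remark applies to both.

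Let $a\in H^2(H_n(R))$ vanish on the lines. Then $q^*a$ vanishes on the fibers of $p$, and thus $q^*a=p^*b$ for some $b$. The ideals on a line of $H_{n-1}(R)$ contain a common ideal of colength $n$. The line therefore lifts to a fiber of $q$, and $b$ vanishes on it. By induction $b=0$, and hence $a=0$. ∎

**2.2. Proposition.** *Let $R'$ be any local algebra and let $n\geq 2$. Let $\theta\colon H_n(R)\to H_n(R')$ be an isomorphism or, when $k$ has characteristic zero, a bijection with closed graph. Then $\theta$ and $\theta^{-1}$ map lines to lines. In particular they preserve adjacency.*

*Proof.* In both cases the projections from the reduced graph are universal homeomorphisms that are birational on every irreducible curve. Hence the Plücker class of $H_n(R')$ corresponds to a class $a\in H^2(H_n(R))$ whose value on an irreducible curve $C$ is $\deg\theta(C)$.

The lines of $H_n(R)$ are the fibers of a $\mathbf P^1$-bundle over the projective variety $F$ of pairs $(J,K)$ of Section (1.3). The fiber of $F\to H_{n-1}(R)$ over $J$ is the Grassmannian of two-dimensional quotients of $J/\mathfrak mJ$, which is non-empty and connected. Hence $F$ is connected, and $a$ takes the same value $c$ on all lines. This value is a positive integer.

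By Lemma (2.1) the class $a$ is $c$ times the Plücker class. Thus $\deg\theta(C)=c\deg C$ for all $C$. The variety $H_n(R')$ has more than one point, so it contains a line by Lemma (1.2). It follows that $c=1$, and we have proved the Proposition. ∎

## 3. The ideals that lie between two ideals

**3.1. Notation.** In this section $R$ and $R'$ are arbitrary local rings. We are given a bijection $\theta$ between their ideals of colength $n$ that preserves adjacency in both directions. By Lemma (1.2) it preserves $\delta$.

Fix ideals $I$ and $J$ of colength $n$ in $R$, and let $r=\delta(I,J)$. Write
$$P=I/I\cap J\quad\text{and}\quad Q=J/I\cap J.$$
We identify the submodules of $P\oplus Q$ with the ideals between $I\cap J$ and $I+J$. In the same way $\theta I$ and $\theta J$ give $R'$-modules $P'$ and $Q'$ of length $r$.

**3.2. Lemma.** *The ideals $K$ of colength $n$ such that $\delta(I,K)+\delta(K,J)=r$ are the ideals $A\oplus B$ with $A\subseteq P$, $B\subseteq Q$ and $\ell(A)+\ell(B)=r$. For these we have $\delta(K,J)=\ell(A)$.*

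*Proof.* For every $K$ we have
$$r\leq \ell\bigl(I/(I\cap J\cap K)\bigr)=\delta(I,K)+\ell\bigl((I\cap K)/(I\cap J\cap K)\bigr)\leq \delta(I,K)+\delta(K,J).$$
The first inequality is an equality exactly when $I\cap J\subseteq K$. The second is an equality exactly when $K=(I\cap K)+(J\cap K)$. The Lemma follows. ∎

**3.3. The main construction.** Choose a composition series $0=Q_0\subset\dots\subset Q_r=Q$. To a submodule $A$ of $P$ we associate the ideal
$$[A]=A\oplus Q_{r-\ell(A)}$$
of colength $n$. By Lemma (3.2) we can write
$$\theta[A]=f(A)\oplus g(A),$$
where $f(A)\subseteq P'$ has length $\ell(A)$ and $g(A)\subseteq Q'$ has length $r-\ell(A)$.

When $\ell(A_1)\leq\ell(A_2)$, the equality $\delta([A_2],[A_1])=\delta(\theta[A_2],\theta[A_1])$ reads
$$\ell\Bigl(\frac{A_2}{A_1\cap A_2}\Bigr)=\ell\Bigl(\frac{f(A_2)}{f(A_1)\cap f(A_2)}\Bigr)+\ell\Bigl(\frac{g(A_2)}{g(A_1)\cap g(A_2)}\Bigr).\tag{3.3.1}$$
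The left hand side and the first term on the right are both at least $\ell(A_2)-\ell(A_1)$. Considering the case of equality we obtain
$$A_1\subseteq A_2\quad\Longleftrightarrow\quad f(A_1)\subseteq f(A_2)\ \text{ and }\ g(A_1)\supseteq g(A_2).\tag{3.3.2}$$

If $A_1$ and $A_2$ are adjacent, then by (3.3.1) exactly one of $f$ and $g$ takes the same value on them. We say that the pair is of the *first kind* if $g(A_1)=g(A_2)$, and of the *second kind* if $f(A_1)=f(A_2)$.

**3.4. Lemma.** *Assume that $P=M\oplus E$ with $M\neq 0$ and $E$ simple. Then all pairs of adjacent submodules of $P$ are of the same kind. Consequently either $g(A)$ or $f(A)$ is a function of $\ell(A)$ alone.*

*Proof.* Among three mutually adjacent submodules, two of the three pairs are of the same kind. Then $f$ or $g$ is constant on all three, so the third pair is of that kind too. It follows that all pairs of maximal submodules of a non-cyclic submodule $Z$ are of the same kind. We call it the kind of $Z$. Every adjacent pair arises in this way from its sum.

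Let $X$ and $Z$ be non-cyclic, with $X$ maximal in $Z$. We claim that they have the same kind. Choose a maximal submodule $Y\neq X$ of $Z$ and let $W=X\cap Y$. Choose a maximal submodule $W_1\neq W$ of $X$. If the kinds differ, then either
$$g(X)=g(Y)\ \text{ and }\ f(W)=f(W_1),\qquad\text{or}\qquad f(X)=f(Y)\ \text{ and }\ g(W)=g(W_1).$$
Apply (3.3.2) to $W\subset Y$ and to $W_1\subset X$. In both cases we get $f(W_1)\subseteq f(Y)$ and $g(W_1)\supseteq g(Y)$. By (3.3.2) again $W_1\subseteq Y$, so $W_1\subseteq X\cap Y=W$. This contradiction proves the claim.

Every submodule that contains $E$ properly has $E$ as a direct summand, and is therefore not cyclic. Starting from a non-cyclic $Z$ we can thus pass to $Z+E$ and then, one step at a time, to $P$, through non-cyclic submodules. Hence $Z$ has the same kind as $P$.

The last assertion follows from Lemma (1.2). ∎

**3.5. Proposition.** *Under the assumption of Lemma (3.4), one of the following holds:*

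1. *The module $g(A)$ depends only on $\ell(A)$, and $f$ is an isomorphism from the lattice of submodules of $P$ to that of $P'$.*
2. *The module $f(A)$ depends only on $\ell(A)$, and $g$ is an anti-isomorphism from the lattice of submodules of $P$ to that of $Q'$.*

*Proof.* Assume that $g(A)=Q'_{r-\ell(A)}$ depends only on the length. By (3.3.2) the $Q'_i$ form a composition series, and $f$ is an embedding of ordered sets. It remains to show that $f$ is surjective.

Formula (3.3.1) with $A_1=E$ and $A_2=M$ gives $P'=f(M)\oplus f(E)$. Hence Lemma (3.4) applies to $\theta^{-1}$, the ideals $\theta I$ and $\theta J$, and the series $Q'_i$. For $A'\subseteq P'$, consider the component in $Q$ of $\theta^{-1}(A'\oplus Q'_{r-\ell(A')})$. It equals $Q_{r-\ell(A')}$ when $A'$ is in the image of $f$, and this image contains adjacent pairs. By Lemma (3.4) it equals $Q_{r-\ell(A')}$ for every $A'$. Thus $\theta^{-1}(A'\oplus Q'_{r-\ell(A')})$ is of the form $[A]$, and $A'=f(A)$.

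Assume next that $f(A)=P'_{\ell(A)}$ depends only on the length. Then $g$ is an order reversing embedding. Formula (3.3.1) with $A_1=E$ and $A_2=M$ gives $Q'=g(E)\oplus g(M)$, where $g(M)$ is simple. We apply Lemma (3.4) to $\theta^{-1}$, the ideals $\theta J$ and $\theta I$ in this order, and the series $P'_i$. As before, the component in $Q$ of $\theta^{-1}(P'_{r-\ell(B')}\oplus B')$ is $Q_{\ell(B')}$ for every $B'\subseteq Q'$. Hence $g$ is surjective. ∎

## 4. Recovering the multiplication

The following Lemma is a form of the fundamental theorem of projective geometry, and its proof is the classical one (compare [OjS]).

**4.1. Lemma.** *Let $\Lambda$ be an artinian local ring, and let $M'$ be a module of finite length over a local ring $R'$. Let $\varphi$ be an isomorphism from the lattice of submodules of $\Lambda^3$ to that of $M'$. Then there are a quotient ring $\Lambda'$ of $R'$, an identification $M'=\Lambda'^3$, and a ring isomorphism $\sigma\colon\Lambda\to\Lambda'$, such that*
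$$\varphi(\Lambda e_i)=\Lambda' e_i,\qquad \varphi(\Lambda(1,a,b))=\Lambda'(1,\sigma a,\sigma b),\qquad \varphi(\mathfrak a e_3)=\sigma(\mathfrak a)e_3$$
*for the standard basis $e_1,e_2,e_3$, all $a,b\in\Lambda$, and all ideals $\mathfrak a$ of $\Lambda$.*

*Proof.* The module $M'$ is the direct sum of the modules $E_i=\varphi(\Lambda e_i)$. Since $E_1$ has a unique maximal submodule, we can identify it with a quotient $\Lambda'$ of $R'$. For $i=2,3$ the module $\varphi(\Lambda(e_1+e_i))$ is a complement of both $E_1$ and $E_i$ in $E_1\oplus E_i$. It is therefore the graph of an isomorphism $E_1\to E_i$. We use these isomorphisms to identify $M'$ with $\Lambda'^3$.

The complements of $\Lambda e_i$ in $\Lambda e_1+\Lambda e_i$ are the modules $\Lambda(e_1+ae_i)$, and similarly over $\Lambda'$. We obtain bijections $\sigma_2,\sigma_3\colon\Lambda\to\Lambda'$, preserving $0$ and $1$, such that $\varphi(\Lambda(e_1+ae_i))=\Lambda'(e_1+\sigma_i(a)e_i)$. The formulas
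$$\Lambda(1,a,b)=(\Lambda(1,a,0)+\Lambda e_3)\cap(\Lambda(1,0,b)+\Lambda e_2),$$
$$\Lambda(0,1,c)=(\Lambda(1,1,c)+\Lambda e_1)\cap(\Lambda e_2+\Lambda e_3)$$
show that these two modules are mapped to $\Lambda'(1,\sigma_2a,\sigma_3b)$ and $\Lambda'(0,1,\sigma_3c)$.

From the inclusion $\Lambda(1,a,b+ac)\subseteq\Lambda(1,0,b)+\Lambda(0,1,c)$ we now get
$$\sigma_3(b+ac)=\sigma_3(b)+\sigma_2(a)\sigma_3(c).$$
Taking $b=0$ and $c=1$ gives $\sigma_2=\sigma_3$, and the same formula then shows that this map is a ring isomorphism. The assertion about ideals follows from $\Lambda be_3=(\Lambda(1,0,b)+\Lambda e_1)\cap\Lambda e_3$. ∎

**4.2. Lemma.** *Let $\Lambda'$ be an artinian local algebra, and let $\rho\colon k\to\Lambda'$ be a ring homomorphism that is also a morphism of varieties. If $\rho$ is an immersion, or if $k$ has characteristic zero, then $\rho(c)=c$ for all $c$.*

*Proof.* Write $\rho(c)=\sum a_ic^i$ with $a_i\in\Lambda'$. Since $\rho$ is multiplicative, the $a_i$ are orthogonal idempotents with sum $1$. Hence $\rho(c)=c^i$ for some $i$. Since $\rho$ is additive, $i$ is $1$ or a power of the characteristic. Either assumption gives $i=1$. ∎

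**4.3. Proposition.** *Let $R$, $R'$ and $\theta$ be as in Section (3.1), and let $\Lambda\neq 0$ be an artinian quotient of $R$. Assume that some ideal $L$ of colength $n-3\ell(\Lambda)-1$ in $R$ maps onto $\Lambda^8$. Then there is a surjective ring homomorphism $R'\to\Lambda$.*

*If $R$ and $R'$ are local algebras and $\theta$ is an isomorphism of varieties, there is a surjective homomorphism of $k$-algebras.*

*Proof.* Let $P=\Lambda^3\oplus R/\mathfrak m$. There is a surjection $L\to P\oplus P$. The inverse images $I$ and $J$ of the two summands have colength $n$, and $I/I\cap J=P$. We apply Proposition (3.5).

In case (1), let $\varphi(A)=f(A)$. In case (2), let $\varphi(A)$ be the annihilator of $g(A)$ in the Matlis dual of $Q'$. In both cases $\varphi$ is an isomorphism from the lattice of submodules of $\Lambda^3$ to that of the $R'$-module $\varphi(\Lambda^3)$. Lemma (4.1) gives an isomorphism $\sigma$ of $\Lambda$ with a quotient $\Lambda'$ of $R'$. This proves the first part.

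For the second part we take the Matlis dual to be the $k$-linear dual. The map $c\mapsto[\Lambda(1,c,0)]$ is an immersion of the affine line into $H_n(R)$.

One of the two summands of $\theta[\Lambda(1,c,0)]$ is independent of $c$. The other is the graph $\Lambda'(1,\sigma(c),0)$ in case (1), and its annihilator in $Q'$ in case (2). Replacing $\sigma(c)$ by an arbitrary element of $\Lambda'$, we obtain an immersion of the affine space $\Lambda'$ into the Grassmannian containing $H_n(R')$. Since $\theta$ is an isomorphism, it follows that the restriction of $\sigma$ to $k$ is an immersion of varieties. By Lemma (4.2) the map $\sigma$ is $k$-linear. ∎

## 5. The Hilbert schemes determine the local ring

**5.1. Lemma.** *Let $R$ be a complete local ring whose associated primes all have dimension at least two, and let $\Lambda=R/\mathfrak m^j$ with $j\geq 1$. Then the assumption of Proposition (4.3) holds for all sufficiently large $n$.*

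*If $R$ is Cohen–Macaulay, with a system of parameters $x_1,\dots,x_d$ generating an ideal of colength $e$, it holds for all $n\geq 40ej^d$.*

*Proof.* It suffices to find an ideal $L_0$ of finite colength, and a surjection $L_0\to\Lambda^8$ that remains surjective on an ideal $G\subseteq L_0$ of infinite colength. Indeed, by repeatedly passing to a maximal subideal that contains $G$, we then obtain ideals of every larger colength that map onto $\Lambda^8$.

For every prime $\mathfrak p\neq\mathfrak m$ we have $\operatorname{depth}R_{\mathfrak p}+\dim R/\mathfrak p\geq 2$. By Grothendieck's finiteness theorem [BS, 9.5.2], the module $H^1_{\mathfrak m}(R)$ is therefore finitely generated. Moreover $H^0_{\mathfrak m}(R)=0$. Hence the module $N$ of sections of the structure sheaf over the punctured spectrum is finitely generated, contains $R$, and has depth at least two.

Choose an $N$-regular sequence $x,y$ in $\mathfrak m$. By the Artin–Rees Lemma there is an $a$ such that $\mathfrak m^aN\cap R\subseteq\mathfrak m^j$. Let $X=x^a$ and $Y=y^a$, and let $G$ be generated by the elements $X^iY^{8-i}$ for $i=1,\dots,8$. Since $X,Y$ is $N$-regular, the coefficients of any relation among these generators lie in $(X,Y)N\cap R\subseteq\mathfrak m^j$. Thus $G/\mathfrak m^jG=\Lambda^8$.

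The ideal $G$ is contained in $(x)$, so it has infinite colength. For large $b$ we have $\mathfrak m^b\cap G\subseteq\mathfrak m^jG$, and then $L_0=G+\mathfrak m^b$ has the required properties.

In the Cohen–Macaulay case write $X_i=x_i^j$ and take
$$L_0=(X_1,X_2)^8+(X_3,\dots,X_d).$$
Modulo $(X_3,\dots,X_d)$, the module $(X_1,X_2)^s/(X_1,X_2)^{s+1}$ is free over $R/(X_1,\dots,X_d)$ on the $s+1$ monomials of degree $s$. The latter ring has length $ej^d$ and maps onto $\Lambda$. Hence $L_0$ has colength $36ej^d$, and we can take $G$ to be generated by the $X_1^iX_2^{8-i}$ for $i=1,\dots,8$. Finally $3\ell(\Lambda)+1\leq 4ej^d$. ∎

**5.2. Theorem.** *Let $R$ be a local algebra whose associated primes all have dimension at least two, and let $R'$ be any local algebra. The following assertions are equivalent:*

1. *The $k$-algebras $R$ and $R'$ are isomorphic.*
2. *The varieties $H_n(R)$ and $H_n(R')$ are isomorphic for infinitely many $n$.*

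*Proof.* It is clear that (1) implies (2). Assume that (2) holds. By Proposition (2.2), Proposition (4.3) and Lemma (5.1), there is a surjection of $k$-algebras $R'\to R/\mathfrak m^j$ for every $j$.

Write $R'=k[[Y_1,\dots,Y_s]]/(F_1,\dots,F_t)$. We use the strong approximation theorem for complete local rings [PP]. It gives an integer $j\geq 2$ such that every solution of $F_1=\dots=F_t=0$ modulo $\mathfrak m^j$, with coordinates in $\mathfrak m$, is congruent modulo $\mathfrak m^2$ to a solution in $R$. We obtain a homomorphism $\pi\colon R'\to R$ which is surjective modulo $\mathfrak m^2$, and hence surjective.

The map $\pi$ identifies $H_n(R)$ with a closed subset of $H_n(R')$. A noetherian space is not homeomorphic to a proper closed subset of itself. Therefore, for infinitely many $n$, every ideal of colength $n$ in $R'$ contains the kernel of $\pi$.

Since $R'$ is not artinian, each power of its maximal ideal contains ideals of all large colengths. Hence the kernel lies in all these powers, and is zero. We have proved the Theorem. ∎

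**5.3. Theorem.** *Let $R$ and $R'$ be Cohen–Macaulay local algebras of dimension $d\geq 2$ and multiplicity at most $e$. If $H_n(R)$ and $H_n(R')$ are isomorphic for one integer $n\geq 40ej^d$, then the $k$-algebras $R/\mathfrak m^j$ and $R'/\mathfrak m'^j$ are isomorphic.*

*Proof.* A minimal reduction of the maximal ideal is generated by a system of parameters, and its colength is the multiplicity. Hence Proposition (2.2), Proposition (4.3) and Lemma (5.1) show that each of the two finite dimensional algebras is a quotient of the other. ∎

**5.4. Corollary.** *Let $X$ and $X'$ be germs of isolated complex hypersurface singularities of dimension $d\geq 2$ and multiplicity at most $e$. Let $\tau$ be the Tjurina number of $X$. If their reduced punctual Hilbert schemes are isomorphic for one length $n\geq 40e(\tau+2)^d$, then $X$ and $X'$ are analytically isomorphic.*

*Proof.* By the Theorem, the two equations agree modulo $\mathfrak m^{\tau+2}$ after a change of coordinates and multiplication by a unit. The equation of $X$ is $(\tau+1)$-determined for contact equivalence [GLS, Corollary I.2.24]. ∎

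**5.5. Note.** The first part of Proposition (4.3) and Lemma (5.1) do not require a base field. Let $R$ and $R'$ be complete local rings whose associated primes all have dimension at least two. If the adjacency graphs of their ideals of colength $n$ are isomorphic for infinitely many $n$, it follows that $R/\mathfrak m^j\cong R'/\mathfrak m'^j$ for all $j$.

For example, the graphs of $\mathbf Z_p[[x]]$ and $\mathbf F_p[[t,x]]$ are not isomorphic for any $n\geq 160$, as we see by taking $j=2$.

**5.6. Example.** Theorem (5.2) fails for domains of dimension one. Let $k$ have characteristic $p>0$. Put $x=t^p$ and $x'=t^p+t^{p+1}$, and let
$$R=k+kx+t^{p+2}k[[t]],\qquad R'=k+kx'+t^{p+2}k[[t]].$$
The ring $R$ contains the $p$-th power of a uniformizer of its normalization. The ring $R'$ does not, since each of its elements of order $p$ involves $t^{p+1}$. Hence the rings are not isomorphic.

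Let $T$ be the continuous linear automorphism of $k[[t]]$ given by $T(x^it^s)=x'^it^s$ for $i\geq 0$ and $0\leq s<p$. It preserves orders, satisfies $T(xh)=x'T(h)$, and maps $R$ onto $R'$.

Consider a non-zero subspace of $R$ whose least order is $v$. It is an ideal if and only if it is stable under $x$ and contains $t^{v+p+2}k[[t]]$. The same holds for $R'$ and $x'$. Consequently $T$ induces an isomorphism $H_n(R)\to H_n(R')$ for every $n$.

## 6. The isomorphisms between Hilbert schemes

**6.1. Notation.** In this section $k$ has characteristic zero, and $R$ and $R'$ are Cohen–Macaulay local algebras of dimension at least two. We reserve the word *curvilinear* for the ideals $(y,x^c)$ of a regular algebra of dimension two with maximal ideal $(x,y)$.

A *clique* is a set of mutually adjacent ideals. As in the Grassmannian, a clique that contains two ideals $I_1$ and $I_2$ lies in $S(I_1+I_2)$ or in $T(I_1\cap I_2)$. Indeed, a member $I_3$ that does not contain $I_1\cap I_2$ equals $(I_3\cap I_1)+(I_3\cap I_2)$. It thus lies in $I_1+I_2$, and it is not adjacent to any member of the top outside the star.

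A star and a top have at most a line in common. Hence the stars of dimension at least two are exactly the maximal cliques that lie in no top. We call them *large*. The remaining stars are the lines that lie in no large star.

**6.2. Lemma.** *Let $n\geq 4$.*

1. *The closed subset $W$ of $H_{n-1}(R)$ where $\mu\geq 3$ is connected.*
2. *Every point of $H_n(R)$ that is not curvilinear lies in a large star. A curvilinear point lies on only one line.*
3. *There is an integer $n_0(R)\geq 4$ such that, for $n\geq n_0(R)$, some point of $H_n(R)$ lies in a large star that contains all the ideals adjacent to it. When $R$ is regular we can take $n_0(R)=4$.*

*Proof.* When $\dim R\geq 3$ all stars are large, and (1) and (2) are clear. Let $\dim R=2$. The ideals of finite colength with two generators are then the parameter ideals. Let $\mathfrak q$ be such an ideal, and write $\mathfrak q^*=\mathfrak q:\mathfrak m$. We distinguish two cases (compare [CP]).

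Assume first that $\mathfrak m\mathfrak q^*\neq\mathfrak m\mathfrak q$. Then $\mathfrak q=(y,xs)$ with $x\in\mathfrak m$ and $s\in\mathfrak q^*$. Since $s$ is not a zero divisor modulo $y$, we get $\mathfrak m=(x,y)$. So $\mathfrak q=(y,x^c)$ is curvilinear.

For a curvilinear ideal with $c\geq 3$, the only line through it is $S((y,x^{c-1}))$. This line consists of curvilinear ideals and the single ideal $(xy,y^2,x^{c-1})$, which has three generators.

Assume next that $\mathfrak m\mathfrak q^*=\mathfrak m\mathfrak q$. Then $\mathfrak q^*$ is integral over $\mathfrak q$, and $V=\mathfrak q^*/\mathfrak m\mathfrak q$ is a vector space of dimension at least three. Its two-dimensional subspaces form a Grassmannian $G(\mathfrak q)$ of ideals, which contains all the ideals adjacent to $\mathfrak q$.

An ideal $L$ of $G(\mathfrak q)$ has colength equal to the multiplicity of $\mathfrak q^*$. If $L$ is a parameter ideal, it is therefore a reduction of $\mathfrak q^*$, by Rees' theorem [R]. Conversely, if $L$ is a reduction, it contains a parameter ideal of the same colength, and so is one.

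Thus the ideals of $G(\mathfrak q)$ with $\mu\geq 3$ are those whose linear forms have a common zero on the curve $\operatorname{Proj}\bigoplus_i(\mathfrak q^*)^i/\mathfrak m(\mathfrak q^*)^i$. They form the Chow hypersurface of this curve. That hypersurface is ample, and it is connected because $\dim G(\mathfrak q)\geq 2$.

Moreover $G(L)=G(\mathfrak q)$ for every parameter ideal $L$ in $G(\mathfrak q)$. Indeed, $\mathfrak mL\subseteq\mathfrak m\mathfrak q$ and $L:\mathfrak m\supseteq\mathfrak q^*$, and in both inclusions the two sides have the same colength.

To prove (1), join two points of $W$ by a chain of adjacent ideals. Whenever two consecutive members lie in $W$ but the line through them does not, insert a parameter ideal from that line. Consider a maximal run of parameter ideals in the chain. By the above, the two members on either side of the run are equal, or lie on the same Chow hypersurface. This proves (1).

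To prove (2), choose an ideal $\mathfrak q$ of colength $n-1$ containing the given ideal $I$. We may assume that $\mathfrak q$ is a parameter ideal.

- In the first case, either $I$ is curvilinear, or $I=(xy,y^2,x^{n-1})$ lies in the large star of $(xy,y^2,x^{n-2})$.
- In the second case, the members of $G(\mathfrak q)$ that contain $I$ form a projective space of positive dimension. It meets the Chow hypersurface, so $I$ lies in a large star.

For (3), in any dimension, it suffices by (2) to find an ideal $I$ of colength $n$, not curvilinear, such that $R/I$ has simple socle. For regular $R$ take $(xy,x^{n-2}+y^2)$ in dimension two, and $(x_1^n,x_2,\dots,x_d)$ otherwise.

For singular $R$ choose a quotient $O$ that is a domain of dimension one, with normalization $k[[t]]$. Let
$$O^\perp=\{h\in k((t)):\operatorname{Res}(hO\,dt)=0\}.$$
For all large $a$ the module $t^aO^\perp$ is an ideal of $O$, of colength $a-2\ell(k[[t]]/O)$. It is the largest ideal in the kernel of the functional $h\mapsto\operatorname{Res}(t^{-a}h\,dt)$. Hence its residue ring has simple socle. ∎

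**6.3. Theorem.** *Let $R$ have dimension $d$ and multiplicity $e$. Let $n\geq n_0(R)$, and let $\theta\colon H_n(R)\to H_n(R')$ be an isomorphism.*

1. *The map $\theta$ extends to an isomorphism $\Theta$ between the ordered sets of ideals of colength at most $n$.*
2. *If $n\geq 40ej^d$, there is an isomorphism of $k$-algebras $\sigma\colon R/\mathfrak m^j\to R'/\mathfrak m'^j$ that maps the image of $I$ onto the image of $\theta(I)$, for every $I$ in $H_n(R)$.*

*Proof.* We first show that $\theta$ maps stars onto stars. The planes that lie in stars are parameterized by the pairs $(J,K)$ with $J\in W$, $\mathfrak mJ\subseteq K\subset J$ and $\ell(J/K)=3$. By Lemma (6.2)(1) they form a connected projective family.

By Proposition (2.2) the image of such a plane is a clique. It thus lies in a star or in a top, but not in both. Each of the two conditions is closed. Hence if one of these planes is mapped into a star, then all of them are. The same holds for $\theta^{-1}$.

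Let $I$ and the large star $S$ be as in Lemma (6.2)(3). The point $\theta I$ lies on more than one line. By Lemma (6.2)(2) it therefore lies on a plane contained in a star. The inverse image of this plane is a clique containing $I$, so it lies in $S$.

Consequently $\theta^{-1}$ maps large stars onto large stars, and $S$ is one of the images. Then $\theta$ also maps large stars onto large stars. Since lines are preserved, so are the remaining stars.

We now descend, starting from $\Theta_n=\theta$. Let $\Theta_i\colon H_i(R)\to H_i(R')$, with $i\geq 2$, be a bijection with closed graph under which the stars correspond. Define a bijection $\Theta_{i-1}$ by
$$\Theta_i(S(J))=S(\Theta_{i-1}J).$$
By Proposition (2.2) the map $\Theta_i$ preserves lines. The pairs of corresponding lines form a closed set, by semicontinuity of fiber dimension. This set projects onto the graph of $\Theta_{i-1}$, which is therefore closed.

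When $i-1\geq 2$, the map $\Theta_{i-1}$ preserves lines by Proposition (2.2), and it preserves tops by construction. By Section (6.1) it preserves stars, so the descent continues. Every inclusion of ideals is a chain of inclusions of maximal subideals, and we have proved (1).

It follows that $\Theta$ preserves sums, and those intersections that have colength at most $n$. Assume now that $n\geq 40ej^d$. Since $\mathfrak mJ$ is the intersection of the maximal subideals of $J$, we have $\Theta(\mathfrak m^j)=\mathfrak m'^j$.

Let $x_1,\dots,x_d$ generate a minimal reduction of $\mathfrak m$, and let $X_i=x_i^j$ and $\Lambda=R/\mathfrak m^j$. The ideal
$$L=(X_1,X_2)^2+(X_3,\dots,X_d)$$
has colength $3ej^d$. It maps onto $\Lambda^3$, with $X_1^2$, $X_1X_2$, $X_2^2$ going to $e_1,e_2,e_3$. The kernel has colength at most $6ej^d$.

Lemma (4.1), applied to $\Theta$, gives an isomorphism $\sigma$ of $\Lambda$ with a quotient $\Lambda'$ of $R'$. The maps $\Theta_i$ have closed graphs and the characteristic is zero. Hence their composites with morphisms from the affine line are morphisms. As in the proof of Proposition (4.3), the restriction of $\sigma$ to $k$ is thus a morphism, and $\sigma$ is $k$-linear by Lemma (4.2).

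Let $J$ be a proper ideal containing $\mathfrak m^j$, and let $J^\sigma$ be the inverse image of $\sigma(J/\mathfrak m^j)$ in $R'$. We shall prove that $\Theta J=J^\sigma$.

Let $D\subset L$ be the inverse image of $\Lambda e_1+\Lambda e_2+Je_3$. It has colength at most $4ej^d$. By Lemma (4.1) we have
$$\Theta L/\Theta D\cong R'/J^\sigma.\tag{6.3.1}$$

Consider the elements $h\in J$ for which $(h,X_2,\dots,X_d)$ has colength at most $ej^d$. This condition is open, and it is satisfied by $X_1$. Hence such elements generate $J$. For one of them put
$$\mathfrak b=(h,X_2^3,X_3,\dots,X_d),\qquad\mathfrak c=(X_2^2)+(\mathfrak b\cap D).$$
The ideal $\mathfrak b\cap D$ has colength at most $7ej^d$, and $\mathfrak c+D=L$. Since $R$ is Cohen–Macaulay we have $\mathfrak b:X_2^2=(h,X_2,\dots,X_d)\subseteq J$. Therefore $\mathfrak b\cap\mathfrak c=\mathfrak b\cap D$. It follows that
$$\Theta\mathfrak b\cdot\Theta L=\Theta\mathfrak b\cdot(\Theta\mathfrak c+\Theta D)\subseteq\Theta(\mathfrak b\cap\mathfrak c)+\Theta D=\Theta D.$$
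By (6.3.1) we get $\Theta\mathfrak b\subseteq J^\sigma$. The ideals $\mathfrak b$ have sum $J$, so $\Theta J\subseteq J^\sigma$. Equality holds because the colengths agree.

Taking $J=\mathfrak m^j$ we find that $\Lambda'=R'/\mathfrak m'^j$. Taking $J=I+\mathfrak m^j$ for $I$ in $H_n(R)$ we obtain (2). ∎

**6.4. Corollary.** *Let $R=k[[x_1,\dots,x_d]]$ with $d\geq 2$, and let $n\geq 40j^d$. For every automorphism $\theta$ of $H_n(R)$ there is a change of coordinates $\varphi$ such that $\theta(I)+\mathfrak m^j=\varphi(I)+\mathfrak m^j$ for all $I$ in $H_n(R)$.*

*Proof.* The automorphism $\sigma$ of the Theorem lifts to $R$. ∎

**6.5. Note.** Two questions remain open. We do not know whether Theorem (5.2) holds for reduced curves in characteristic zero. Moreover, since $H_n(R)$ depends only on $R/\mathfrak m^n$, the bound in Theorem (5.3) must be at least linear in $j$. We do not know whether a linear bound suffices.
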